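# Periodicity in the cohomology of quantum shuffle algebras and application to the braid groups.

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The cohomology of a quantum shuffle algebra computes the homology of the braid groups with coefficients in the tensor powers of a braided vector space. We study it for the triangular braidings, which include the diagonal ones and those coming from quantum groups. Over a finite field we prove homological stability of all orders, with slopes tending to $1$. Over an arbitrary field we deduce that the optimal slope of homological vanishing is either $1$ or $1-2/m$, for an integer $m$ in an explicit list, and that in the second case it is attained.

## Introduction

The quantum shuffle product was introduced by M. Rosso [19], and its compatibility with the Hochschild differential was studied by C. Ospel [14]. Later J. Ellenberg, T. Tran and C. Westerland [3] showed that the cohomology of the quantum shuffle algebra itself is the homology of the braid groups $B_n$ with coefficients in tensor powers (see also M. Kapranov and V. Schechtman [8]). The range in which this homology vanishes, or is stable, governs the error terms of many counting problems over function fields [2, 4, 11, 12].

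S. Galatius, A. Kupers and O. Randal-Williams [5] discovered that the failure of homological stability may itself be periodic. Randal-Williams [17] then proved a general theorem for graded $E_2$-algebras in positive characteristic, under standard connectivity and finiteness conditions: by taking successive cones of self-maps, one reaches vanishing lines of slope as close to $1$ as desired. The chains of the groups $B_n$ with coefficients in $V^{\otimes n}$ form an $E_2$-algebra only in a braided sense, so his theorem does not apply to them. For these, Z. Y. Ma [11] proved that finite computations approach the optimal slope of vanishing. His result does not say which numbers can occur as optimal slopes.

In this paper we treat both questions for triangular braidings. To such a braiding we attach an explicit sequence of integers $m_1\le m_2\le\cdots$, indexed by powers of Lyndon words. Over a finite field we construct a tower of cones of self-maps of slopes $1-2/m_s$, whose stage $s$ has a vanishing line of slope $1-2/m_{s+1}$ (Theorem 3.1). The same holds for the Nichols algebra. Next, by specialization, we show that over any field, $\mathbb{C}$ included, the optimal slope is $1$ or one of the numbers $1-2/m_s$ (Theorem 4.1).

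Several ingredients are known. The use of Lyndon words goes back to D. Radford [16] and, in the quantum case, to V. Kharchenko [9], M. Rosso, B. Leclerc [10] and S. Ufer [20]. Degeneration to a quantum complete intersection is a usual step in computing the cohomology of small quantum groups [6, 13]. The lifting of $p$-th powers follows the pattern of M. Hopkins and J. Smith [7], J. Palmieri [15] and [17].

These results fall short of the general problem. We do not treat non-triangular braidings, so the Hurwitz spaces of an arbitrary finite group are not covered, and we construct no tower in characteristic zero.

**Notations:** $\mathbb{K}$ is a field.

$V$ is a vector space of dimension $d\geq 1$, and $\sigma\in\mathrm{Aut}(V\otimes V)$ satisfies the braid equation. We write $\sigma_i$ for $\sigma$ acting on the factors $i,i+1$ of $V^{\otimes n}$.

The grading of $T(V)=\bigoplus V^{\otimes n}$ is called the *length*. The word *degree* always means cohomological degree. $H^{j,n}$ denotes cohomology in degree $j$ and length $n$.

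## 1 The leading term of the quantum shuffle product.

We show that, up to smaller words, the quantum shuffle algebra is a twisted tensor product of algebras with one generator.

### 1.1 Triangular braidings.

For a permutation $w$, let $T_\sigma(w)$ be the product of the $\sigma_i$ along a reduced decomposition of $w$. The quantum shuffle algebra $A$ is the space $T(V)$ with the associative product
$$u*v=\sum_w T_\sigma(w)(u\otimes v),\qquad u\in V^{\otimes a},\ v\in V^{\otimes b},$$
where $w$ runs over the $(a,b)$-shuffles.

**Definition 1.1 (Ufer)** *The braiding $\sigma$ is triangular if $V$ has a totally ordered basis $X$ such that, for all $x,y\in X$,*
$$\sigma(x\otimes y)\in q(x,y)\,y\otimes x+\sum_{z<y}z\otimes V,\qquad q(x,y)\in\mathbb{K}^\times.\tag{1}$$

**Examples:**

**i)** Diagonal braidings are triangular. If $\sigma$ is triangular, so is every non-zero multiple of $\sigma$.

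**ii)** The braiding of a finite dimensional $U_q(\mathfrak g)$-module of type 1 is triangular, for a suitably ordered basis of weight vectors [20]. The same holds for the specializations of its integral forms.

**iii)** Let $G$ be a finite group such that $[G,G]$ is a $p$-group, $C$ a union of conjugacy classes, and $\mathbb{K}=\overline{\mathbb{F}}_p$. The braiding $\sigma(g\otimes h)=ghg^{-1}\otimes g$ of $\mathbb{K}[C]$ is triangular. Indeed, $[G,G]$ acts trivially on the simple $\mathbb{K}[G]$-modules, so they have dimension $1$. In the span of each class, choose a basis adapted to a composition series. If $x$ lies in the span of the class of $g$, and $y$ corresponds to the character $\chi$, then (1) holds with $q(x,y)=\chi(g)$.

From now on $\sigma$ is triangular.

### 1.2 The largest shuffle of two words.

The words in $X$ form a basis of $A$. Words of equal length are compared lexicographically. For two words $u,v$, let $q(u,v)$ be the product of the $q(x,y)$, where $x$ runs over the letters of $u$ and $y$ over those of $v$.

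Let $u\vee v$ be the largest word obtained by an ordinary shuffle of $u$ and $v$. To each shuffle attach the product of the $q(x,y)$ over the pairs in which a letter $y$ of $v$ passes to the left of a letter $x$ of $u$. Let $c(u,v)$ be the sum of these products over the shuffles which give $u\vee v$.

**Lemma 1.1** *We have $u*v=c(u,v)\,(u\vee v)+(\text{a combination of smaller words})$.*

**Proof:** This is clear if one word is empty. Let $u=xu'$ have length $a$, and let $v=yv'$. Repeated use of (1) gives
$$\sigma_1\cdots\sigma_a(u\otimes y)\in q(u,y)\,y\otimes u+\sum_{z<y}z\otimes V^{\otimes a}.$$
Separating the shuffles according to the letter which arrives in first position, we get
$$u*v\in x\,(u'*v)+q(u,y)\,y\,(u*v')+\sum_{z<y}z\,T(V).$$
Now $u\vee v$ is the larger of the words $x(u'\vee v)$ and $y(u\vee v')$, and all words in the last sum are smaller than $y(u\vee v')$. The lemma follows by induction on the total length. □

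If $u<u'$ have the same length, every shuffle of $u$ and $v$ is smaller than the same shuffle of $u'$ and $v$. Hence
$$u<u'\ \Longrightarrow\ u\vee v<u'\vee v.\tag{2}$$
It follows that $\vee$ is associative, and it is clearly commutative.

Let $L$ be the set of Lyndon words. Every word is uniquely of the form $u=l_1^{a_1}\cdots l_r^{a_r}$ with $l_1>\cdots>l_r$ in $L$. Radford's theorem ([16], [18, Theorem 6.1]) says that the ordinary shuffle product over $\mathbb{Z}$ of these $a_1+\cdots+a_r$ factors is $a_1!\cdots a_r!\,u$ plus smaller words. So the words form, under $\vee$, the free commutative monoid on $L$.

**Lemma 1.2** *Let $a_l$ and $b_l$ be the multiplicities of $l\in L$ in $u$ and $v$, and put $q_l=q(l,l)$. Then*
$$c(u,v)=\prod_{l<l'}q(l,l')^{a_lb_{l'}}\ \prod_l\binom{a_l+b_l}{a_l}_{q_l}.$$

**Proof:** Comparing leading coefficients in Radford's theorem, we see that exactly $\prod_l\binom{a_l+b_l}{a_l}$ shuffles give $u\vee v$. This is also the number of ways to merge the Lyndon factors of $u$ and $v$, without breaking them, into a non-increasing sequence. So there are no other shuffles to consider.

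In such a merge, a factor $l'$ of $v$ passes every factor $l<l'$ of $u$, and no factor $l>l'$. The possible crossings of equal factors give the Gaussian binomial coefficients. □

### 1.3 The associated graded algebra.

Let $\bar A$ be the algebra with basis $(e_u)$ and product $e_ue_v=c(u,v)e_{u\vee v}$. By Lemma 1.2, it is a twisted tensor product of the algebras $\bar A_l=\bigoplus_a\mathbb{K}e_{l^a}$.

Let $h_l$ be the smallest integer $h\ge2$ such that $1+q_l+\cdots+q_l^{h-1}=0$, or $\infty$ if there is none. By Lucas' theorem for Gaussian binomial coefficients, $\bar A_l$ is a tensor product of algebras $\mathbb{K}[y]/(y^N)$, where $N=\infty$ means that there is no relation. The generators are:

**i)** $y=e_l$, with $N=h_l$;

**ii)** if $h_l<\infty$ and $\mathbb{K}$ has characteristic $0$, the element $y=e_{l^{h_l}}$, with $N=\infty$;

**iii)** if $h_l<\infty$ and $\mathbb{K}$ has characteristic $p$, the elements $y=e_{l^{h_lp^r}}$ for $r\geq0$, with $N=p$.

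Let $B\subset A$ be a graded subalgebra which is also a subcoalgebra for deconcatenation. The main cases are $A$ itself and the Nichols algebra, which is generated by $V$. Let $\mathcal W$ be the set of largest words of the non-zero homogeneous elements of $B$. For $u\in\mathcal W$, choose an element $b_u=u+(\text{smaller words})$ of $B$. The $b_u$ form a basis of $B$. By Lemma 1.1 and (2), the $e_u$ with $u\in\mathcal W$ span a subalgebra $\bar B$ of $\bar A$, and
$$b_u*b_v\in c(u,v)\,b_{u\vee v}+\sum_{w<u\vee v}\mathbb{K}b_w,\tag{3}$$
where $c(u,v)=0$ if $u\vee v\notin\mathcal W$.

**Proposition 1.1** *The algebra $\bar B$ is generated by a subfamily $(y_\alpha)$ of the generators above. It has a presentation*
$$y_\alpha y_\beta=c_{\alpha\beta}\,y_\beta y_\alpha,\qquad y_\alpha^{N_\alpha}=0,$$
*where the $c_{\alpha\beta}$ are Laurent monomials in the $q(x,y)$. At most $d^n$ generators have length $n$.*

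**Proof:** Let $f\in B$ have largest word $uv$. Deconcatenate $f$ and take the coefficient of $u$ in the first factor, or that of $v$ in the second. We obtain elements of $B$ with largest words $v$ and $u$. So $\mathcal W$ contains all factors of its elements.

Up to a non-zero scalar, each $e_u$ is a monomial in generators indexed by factors of $u$. This gives the first assertion. The presentation is inherited from $\bar A$, and distinct generators are indexed by distinct words. □

For $N_\alpha<\infty$, let $m_\alpha$ be $N_\alpha$ times the length of $y_\alpha$. We call these integers the *periods* of $B$. The periods of $A$ are the numbers
$$|l|\,h_l\,p^r,\qquad l\in L,\quad h_l<\infty,\quad r\ge0,\tag{4}$$
where $|l|$ is the length of $l$, and the factor $p^r$ is omitted in characteristic zero.

## 2 Weighted complexes.

We compare the cohomologies of $B$ and $\bar B$ by means of a grading with values in an ordered group.

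### 2.1 The cobar complex.

Let $\Gamma$ be the free abelian group on $L$. We identify the words with the positive combinations of $L$, so that $u\vee v=u+v$. The length extends to a homomorphism $|\cdot|:\Gamma\to\mathbb{Z}$.

Order the words first by length, and then by the *opposite* of the lexicographic order. By (2), this extends to a total order $\prec$ on $\Gamma$, invariant under translations. The elements of $\Gamma$ are called *weights*. Note that $\gamma\succeq0$ implies $|\gamma|\geq0$, and $|\gamma|>0$ implies $\gamma\succ0$.

Let $R$ be the graded dual of the normalized bar complex of $B$. It is a differential graded algebra under concatenation, finite dimensional in each length, and $H(R)=\mathrm{Ext}_B(\mathbb{K},\mathbb{K})$. Give $b_{u_1}^*\otimes\cdots\otimes b_{u_j}^*$ the weight $u_1+\cdots+u_j$. The product adds weights. By (3), the differential does not increase them, and its weight-preserving part defines the corresponding algebra $\bar R$ of $\bar B$. In particular,
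$$\dim H^{j,n}(R)\le\dim H^{j,n}(\bar R).\tag{5}$$

The algebra $E=H(\bar R)$ is known, because the Ext algebra of a twisted tensor product is the twisted tensor product of the Ext algebras (P. Bergh and S. Oppermann [1]). Only finitely many factors matter in a given length. If $\gamma_\alpha$ is the weight of $y_\alpha$, the generators of $E$ are:

**i)** classes $\eta_\alpha$ of degree $1$ and weight $\gamma_\alpha$;

**ii)** for $N_\alpha<\infty$, classes $\xi_\alpha$ of degree $2$ and weight $\omega_\alpha=N_\alpha\gamma_\alpha$, hence of length $m_\alpha$.

Distinct generators commute up to signs and Laurent monomials in the $c_{\alpha\beta}$. We have $\eta_\alpha^2=\xi_\alpha$ if $N_\alpha=2$, and $\eta_\alpha^2=0$ otherwise. The ordered monomials in which each $\eta_\alpha$ occurs at most once form a basis of $E$.

### 2.2 Lifting of central classes.

The next lemma will be used twice, with different gradings.

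Let $S=\bigoplus S^{j,n,\gamma}$ be an algebra of characteristic $p$, graded by $j\in\mathbb{Z}$, by $n$ in an abelian group, and by a weight $\gamma$ in a totally ordered abelian group. Assume that each $S^{j,n}$ is finite dimensional. Let $\partial$ be a derivation of degree $1$ and square zero, which preserves $n$ and does not increase the weight. Denote by $\bar S$ the same algebra with the weight-preserving part $\bar\partial$ as differential.

**Lemma 2.1** *Let $z\in H^{j,n,\gamma}(\bar S)$ be central, with $j$ even. Let $\Delta$ be the set of weights $\delta>0$ such that $H^{kj+1,\,kn,\,k\gamma-\delta}(\bar S)\ne0$ for some $k\ge1$. Assume that $\Delta$ contains no infinite strictly increasing sequence.*

*Then, for some power $k$ of $p$, there is a cocycle of $S^{kj,kn}$ with weights at most $k\gamma$, whose component of weight $k\gamma$ represents $z^k$.*

**Proof:** Call $x\in S^{kj,kn}$ a $k$-approximation if its weights are at most $k\gamma$ and its component $\bar x$ of weight $k\gamma$ is a $\bar\partial$-cocycle representing $z^k$. If $\partial x\neq0$, write its largest weight as $k\gamma-\delta$, and call $\delta>0$ the defect of $x$. The component $y$ of $\partial x$ of this weight is a $\bar\partial$-cocycle.

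If $y=\bar\partial w$, with $w$ of weight $k\gamma-\delta$, then $x-w$ is a $k$-approximation which is a cocycle or has a larger defect. By finite dimensionality, finitely many such corrections lead to a cocycle or to an approximation whose defect lies in $\Delta$.

In the second case, consider the $pk$-approximation $x^p$. The weights of $\partial(x^p)$ are at most $pk\gamma-\delta$, and its component of that weight is
$$\sum_{i=0}^{p-1}\bar x^{\,i}\,y\,\bar x^{\,p-1-i}.$$
Since $z$ is central, the class of this element is $p\,z^{k(p-1)}[y]=0$. After correction, $x^p$ therefore becomes a cocycle or has a strictly larger defect in $\Delta$. By the assumption on $\Delta$, this process stops. □

## 3 The periodicity theorem.

In this section $\mathbb{K}$ is algebraic over $\mathbb{F}_p$. Then all the $N_\alpha$ are finite. The $q(x,y)$ generate a finite field, so there is an integer $e\geq1$ such that every $\zeta_\alpha=\xi_\alpha^{\,e}$ is central in $E$.

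We number the generators so that $\omega_1\preceq\omega_2\preceq\cdots$. This is possible because only finitely many have length below a given bound. Thus $m_1\le m_2\le\cdots$, and the sequence is finite or tends to infinity.

### 3.1 Finite modules.

A *finite module* is a right differential graded $R$-module $(M,D)$, free on elements $w_1,\dots,w_r$ which are homogeneous for degree and length, with $Dw_i\in\sum_{k<i}w_kR$. The first example is $R$.

We say that $M$ has a *vanishing line of slope* $\lambda$ if there is a constant $c$ such that
$$H^{j,n}(M)=0\quad\text{for }\ n-j<\lambda n-c.$$
As recalled in Section 4, $n-j$ is the homological degree for the braid group $B_n$.

A *self-map* is a cocycle $v\in\mathrm{End}_R(M)$ of even degree $j$ and length $n>0$. Its *slope* is $1-j/n$, and it is *nilpotent* if its cohomology class is. Its cone $M/v$ is again a finite module. If $H(M)\neq0$, then $H(M/v)\neq0$, since the classes of smallest length are not in the image of $v$. A vanishing line for $M/v$ says that $v$ acts bijectively on $H(M)$ below a line of the same slope, so it is a stability theorem for $M$.

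**Theorem 3.1** *Let $\sigma$ be a triangular braiding over a field algebraic over $\mathbb{F}_p$, let $B$ be as in Section 1.3, and let $M$ be a finite module. There are finite modules*
$$M_0=M,\qquad M_s=M_{s-1}/v_s,$$
*such that:*

*i) $v_s$ is a self-map of slope $1-2/m_s$, which is either null-homotopic or not nilpotent;*

*ii) $M_{s-1}$ has a vanishing line of slope $1-2/m_s$.*

*If $\bar B$ has only $t$ generators, the sequence ends with $M_t$, and $H(M_t)$ is finite dimensional.*

The proof is given in Section 3.3. To prepare it, call $M$ *weighted* if each $w_i$ is given a weight, of the same length as $w_i$, in such a way that $D$ does not increase weights. The weight-preserving part of $D$ then defines an $\bar R$-module $\bar M$, and (5) holds for $M$ and $\bar M$.

Every finite module can be weighted. Proceeding by induction on $i$, give $w_i$ the largest weight occurring in $Dw_i$, or any weight of the right length if $Dw_i=0$.

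### 3.2 Properties of the leading part.

Let $M$ be a weighted finite module.

**Lemma 3.1** *For every $s$, there are an integer $k\ge1$ and a central class $z\in H(\mathrm{End}\,\bar M)$, of the same degree and weight as $\zeta_s^k$, which acts on $H(\bar M)$ as multiplication by $\zeta_s^k$.*

**Proof:** The algebra $S=\mathrm{End}\,\bar M$ is a matrix algebra over $\bar R$. Give the matrix unit which sends $w_i$ to $w_{i'}$ the auxiliary weight $i'-i\in\mathbb{Z}$. The differential does not increase this weight. The part which preserves it is, up to signs, the differential of $\bar R$ applied to the entries. Its cohomology is a matrix algebra over $E$, in which the scalar matrix $\zeta_s$ is central.

There are only finitely many auxiliary weights. So Lemma 2.1 applies, with $\Gamma$ in the role of the grading $n$. It gives a cocycle $f\in S$, of auxiliary weights at most $0$, whose diagonal represents a scalar matrix $\zeta_s^k$.

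Let $g$ be right multiplication on $\bar M$ by a cocycle representing $\zeta_s^k$. The chain maps $f$ and $g$ commute, because $f$ is $\bar R$-linear. They preserve the finite filtration by the submodules $\sum_{i'\le i}w_{i'}\bar R$. They agree on the cohomology of each quotient, because $\zeta_s$ is central. By the long exact sequences, $f-g$ is nilpotent on $H(\bar M)$. Hence $f^{p^a}=g^{p^a}$ on $H(\bar M)$ for $a$ large.

The same argument applies to left and right multiplication by $f$ on $S$, filtered by the auxiliary weight. So the class of $f^{p^a}$ is central for $a$ large, and we take it as $z$. □

We say that $M$ has *level* $s$ if $\zeta_1,\dots,\zeta_{s-1}$ act nilpotently on $H(\bar M)$. Every weighted finite module has level $1$. For a class of degree $j$ and weight $\gamma$, define its *excess* as
$$\mathrm{ex}_s=2\gamma-j\,\omega_s\in\Gamma.$$
The excess is additive in products. If the class has length $n$, its excess has length $2n-jm_s$.

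**Lemma 3.2** *The $E$-module $H(\bar M)$ is finitely generated. Assume that $M$ has level $s$, and let $\Omega$ be the set of excesses of the non-zero homogeneous classes of $H(\bar M)$ and of $H(\mathrm{End}\,\bar M)$. Then:*

*i) the lengths of the elements of $\Omega$ are bounded below;*

*ii) $\Omega$ contains no infinite strictly decreasing sequence of elements of the same length.*

**Proof:** Let $E_t$ be the subalgebra generated by the $\eta_\alpha$ and $\xi_\alpha$ with $\alpha\le t$. It is a quotient of a skew polynomial ring, so it is Noetherian, and $E$ is free over $E_t$ on both sides. Any map between finitely presented $E$-modules comes from some $E_t$. Therefore the finitely presented $E$-modules are stable under kernels, cokernels and extensions. Since $\bar M$ has a finite filtration whose quotients are shifts of $\bar R$, the module $H(\bar M)$ is finitely presented.

At level $s$, the space $H(\bar M)$ is thus spanned by finitely many classes, multiplied by ordered monomials in which the exponents of $\xi_1,\dots,\xi_{s-1}$ are bounded. Now
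$$\mathrm{ex}_s(\xi_\alpha)=2(\omega_\alpha-\omega_s)\succeq0\quad(\alpha\ge s),\qquad \mathrm{ex}_s(\eta_\alpha)=2\gamma_\alpha-\omega_s.$$
The second expression is positive for all but finitely many $\alpha$, and each $\eta_\alpha$ occurs at most once.

So the excesses of $H(\bar M)$ lie in a set $\Phi+\Sigma$. Here $\Phi$ is finite, and $\Sigma$ is the monoid generated by a family of elements $\succeq0$, only finitely many of which have length below a given bound. The complex $\mathrm{End}\,\bar M$ has a finite filtration whose quotients are shifts of $\bar M$. After enlarging $\Phi$, we therefore have $\Omega\subset\Phi+\Sigma$. This proves i).

Only finitely many generators of $\Sigma$ can occur in the elements of $\Phi+\Sigma$ of a fixed length. By Dickson's lemma, any infinite sequence of such elements has two terms with the same component in $\Phi$, such that each generator occurs in the later term at least as often as in the earlier one. The later term is then not smaller. This proves ii). □

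### 3.3 Construction of the tower.

**Proof of Theorem 3.1:** We construct by induction weighted finite modules $M_{s-1}$ of level $s$, starting from any weighting of $M$.

Let $N=M_{s-1}$ be given. By Lemma 3.2 i), the number $2n-jm_s$ is bounded below on the non-zero groups $H^{j,n}(\bar N)$, hence also on the non-zero groups $H^{j,n}(N)$. This is assertion ii).

Let $z$ be the central class given by Lemma 3.1 for $N$ and $\zeta_s$. Its excess is zero. We apply Lemma 2.1 to $z$ and $S=\mathrm{End}_R(N)$, graded by degree, length and weight. If $\delta\in\Delta$, then $|\delta|=0$, and $-2\delta-\omega_s$ is an element of $\Omega$ of length $-m_s$. By Lemma 3.2 ii), $\Delta$ has no infinite strictly increasing sequence.

We obtain a self-map $v_s$ of $N$, of slope $1-2/m_s$, with weights at most some $\gamma$, whose component $\bar v_s$ of weight $\gamma$ represents a power of $z$. If $v_s$ is nilpotent, we replace it by a power which is null-homotopic. This gives assertion i). In both cases $\bar v_s$ acts on $H(\bar N)$ as some power $\zeta_s^k$.

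The cone $M_s=N/v_s$ has a basis $w_i,w_i'$. Give $w_i'$ the weight of $w_i$ plus $\gamma$. Then $M_s$ is weighted, and $\bar M_s$ is the cone of $\bar v_s$. So the $E$-module $H(\bar M_s)$ is an extension built from the kernel and the cokernel of $\zeta_s^k$ on $H(\bar N)$. It is killed by $\zeta_s^{2k}$, and $\zeta_1,\dots,\zeta_{s-1}$ still act nilpotently. Thus $M_s$ has level $s+1$.

If there are only $t$ generators, $H(\bar M_t)$ is a finitely generated $E$-module on which all the $\xi_\alpha$ are nilpotent. It is therefore finite dimensional, and so is $H(M_t)$. □

**Corollary 3.1** *Let $M$ be a finite module. Either $M$ has vanishing lines of all slopes $\lambda<1$, or there is a period $m$ such that $M$ has a vanishing line of slope $1-2/m$ and none of larger slope. In the second case, some finite direct sum of shifts of $M$ has a non-nilpotent self-map of slope $1-2/m$.*

**Proof:** The cone of a null-homotopic self-map is the sum of the module and of a shift of it. If all the $v_s$ are null-homotopic, every $M_s$ is a sum of shifts of $M$, and we are in the first case.

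Otherwise, let $v_s$ be the first non-nilpotent one. Then $M_{s-1}$ is a sum of shifts of $M$, so $M$ has a vanishing line of slope $1-2/m_s$. A line of larger slope would give one for $\mathrm{End}_R(M_{s-1})$, which has a finite filtration by shifts of $M$. The high powers of $v_s$ would then vanish in cohomology, a contradiction. □

## 4 Application to the braid groups.

In this section $\mathbb{K}$ is an arbitrary field and $B=A$. We let the generators of the braid group $B_n$ act on $V^{\otimes n}$ by the operators $-\sigma_i$. The sign costs no generality, since $-\sigma$ is triangular when $\sigma$ is.

We use the following theorem of Ellenberg, Tran and Westerland [3]:
$$\mathrm{Ext}_A^{\,n-i,\,n}(\mathbb{K},\mathbb{K})\simeq H_i\big(B_n,(V^{\otimes n})^*\big)\simeq H^i(B_n,V^{\otimes n})^*.\tag{6}$$
For $M=R$, Theorem 3.1 is thus a sequence of stability theorems for these groups, with slopes tending to $1$.

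### 4.1 The optimal slope over an arbitrary field.

Let $\nu(j)$ be the smallest length in which $\mathrm{Ext}^j_A(\mathbb{K},\mathbb{K})$ is non-zero, or $\infty$ if there is none. The next lemma is a form of the extrapolation principle of [11].

**Lemma 4.1** *For $a,b\geq1$ we have $\nu(a+b)\ge\nu(a)+\nu(b)$. Hence $\kappa=\lim\nu(j)/j$ exists in $[1,\infty]$ and equals $\sup\nu(j)/j$.*

**Proof:** Let $Y$ be the $b$-th syzygy in a minimal graded free resolution of $\mathbb{K}$. It lies in lengths at least $\nu(b)$. Filtering $Y$ by length, we see that $\mathrm{Tor}^A_{a+b}(\mathbb{K},\mathbb{K})=\mathrm{Tor}^A_a(\mathbb{K},Y)$ lies in lengths at least $\nu(a)+\nu(b)$. The second assertion is Fekete's lemma. □

**Theorem 4.1** *Let $\sigma$ be a triangular braiding over any field. One of the following holds.*

*i) For every $\lambda<1$, there is a constant $c$ such that $H^i(B_n,V^{\otimes n})=0$ for $i<\lambda n-c$.*

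*ii) There are a period $m$ in the list (4) and a constant $c$ such that*
$$H^i(B_n,V^{\otimes n})=0\quad\text{for }\ i<\Big(1-\frac2m\Big)n-c,$$
*while this group is non-zero for infinitely many pairs $(n,i)$ with $i\le(1-2/m)\,n$.*

**Proof:** If $\kappa=\infty$, then i) follows from (6). Assume $\kappa<\infty$.

Let $\mathcal O\subset\mathbb{K}$ be the subring generated by the coefficients of $\sigma$ in the basis $X$ and by the $q(x,y)^{-1}$. It is finitely generated, so $\mathcal O/\mathfrak m$ is a finite field for every maximal ideal $\mathfrak m$. The braiding reduces to a triangular braiding over this field. Denote by $\nu_{\mathfrak m}$ and $\kappa_{\mathfrak m}$ the corresponding numbers.

In each length, the cobar complex is defined over $\mathcal O$ by finitely many matrices. Ranks can only drop under reduction. So $\nu_{\mathfrak m}\le\nu$ and $\kappa_{\mathfrak m}\le\kappa<\infty$. By Corollary 3.1, the number $2\kappa_{\mathfrak m}$ is a period of the reduced braiding, in particular an integer, and $\nu_{\mathfrak m}(j)-\kappa_{\mathfrak m}j$ is bounded below.

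Choose $\varepsilon>0$ such that the open interval $(2\kappa-2\varepsilon,2\kappa)$ contains no integer, and then $j_0$ such that $\nu(j_0)>(\kappa-\varepsilon)j_0$. We invert in $\mathcal O$ finitely many non-zero elements:

**a)** enough minors of the differentials in lengths at most $\nu(j_0)$ for their ranks to be constant;

**b)** the non-zero sums $1+q_l+\cdots+q_l^{h-1}$ with $|l|\le2\kappa$ and $h\le2\kappa$;

**c)** in characteristic zero, the primes which are at most $2\kappa$.

Let $\mathfrak m$ be a maximal ideal of the new ring. By a), we have $\nu_{\mathfrak m}(j_0)=\nu(j_0)$. Lemma 4.1 then gives $\kappa-\varepsilon<\kappa_{\mathfrak m}\le\kappa$. As $2\kappa_{\mathfrak m}$ is an integer, $\kappa_{\mathfrak m}=\kappa$.

By b) and c), the periods which are at most $2\kappa$ are the same over $\mathbb{K}$ and over $\mathcal O/\mathfrak m$. So $m=2\kappa$ belongs to the list (4), and for some constant $c'$,
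$$\frac m2\,j-c'\le\nu_{\mathfrak m}(j)\le\nu(j)\le\frac m2\,j\qquad(j\geq1).$$
By (6), the lower bound gives the vanishing in ii). The upper bound gives the non-zero groups, at $n=\nu(j)$ and $i=\nu(j)-j$. □

**Remark:** In case ii) the optimal slope is therefore rational, and it is attained with no loss of an $\varepsilon$.

### 4.2 The size of the remaining groups.

**Proposition 4.1** *Let $\sigma$ be a triangular braiding over any field. For every $\varepsilon>0$, there is a constant $C$ such that, for all $i$ and all $n\geq1$,*
$$\dim H^i(B_n,V^{\otimes n})\le C\,n^d\,(d+\varepsilon)^i.$$

**Proof:** Put $t=1/(d+\varepsilon)$ and $j=n-i$, and let $0<x<1$. By (5), (6) and the description of $E$,
$$x^jt^{\,i}\dim H^i(B_n,V^{\otimes n})\le\prod_\alpha\big(1+x\,t^{|\gamma_\alpha|-1}\big)\prod_{N_\alpha<\infty}\big(1-x^2t^{m_\alpha-2}\big)^{-1}.$$
The series $\sum t^{|\gamma_\alpha|-1}$ converges by Proposition 1.1, and $m_\alpha-2\ge|\gamma_\alpha|-1$. At most $d$ periods are equal to $2$. So the right side is at most $C'(1-x^2)^{-d}$, with $C'$ independent of $x$. Take $x^2=n/(n+1)$. Then $x^{-j}\le2$, since $j\le n$. □

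### 4.3 Examples.

**i)** Let $d=1$ and $\sigma=-1$, in characteristic $p$. The coefficients are trivial and the periods are $2,2p,2p^2,\dots$. The slopes $0,\ 1-1/p,\ 1-1/p^2,\dots$ are those of the classical polynomial generators of $\bigoplus_nH_*(B_n,\mathbb{F}_p)$.

**ii)** Let $G$ and $C$ be as in the third example of Section 1.1, and multiply the braiding by $-1$. Then (6) is the homology modulo $p$ of the Hurwitz spaces of $G$-covers of the disc with local monodromy in $C$. By Theorem 3.1, it satisfies stability of all orders. This includes the groups $H\rtimes\mathbb{Z}/2$, with $H$ an abelian $p$-group, which appear in the Cohen–Lenstra problem [4].

**iii)** Let $V=\mathbb{C}^{1|1}$, and let $\sigma$ be the super flip multiplied by a root of unity $\theta$. These braidings occur in the study of Gauss sums in [11]. For $\theta$ of order $20$, the slope obtained there is $17/20$. We show that the optimal slope is $9/10$.

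A Lyndon word of length $n$ with $b$ odd letters has $q_l=(-1)^b\theta^{n^2}$. Its period $nh_l$, when it exists, is at least $20$:

- for $n=1$ and $n=3$ we have $h_l=20$;
- for $n=2$ we have $b=1$ and $h_l=10$;
- for $n=5$ we have $h_l=4$;
- for the other $n$ with $4\le n\le9$ we have $h_l\ge5$;
- for $n\geq10$ we have $h_l\geq2$.

So Theorem 4.1 gives a vanishing line of slope $9/10$. Since the braiding is diagonal, the words in a single letter span a retract of the algebra $A$. The cohomology of this retract contains a non-nilpotent class of degree $2$ and length $20$, so no larger slope is possible.
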